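\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frD}{{\mathfrak D}}
\newcommand{\alg}{{\mathrm{alg}}}
\newcommand{\ur}{{\mathrm{ur}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
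\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\title[Transcendental classes on CM Kummer surfaces]{Transcendental Brauer classes obstruct weak approximation on Kummer surfaces of products of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ and $E'$ be elliptic curves over a number field, both with complex multiplication by the maximal order of an imaginary quadratic field $K$. We prove that every transcendental element of the Brauer group of $\Kum(E\times E')$ obstructs weak approximation. For arbitrary orders in $K$, we prove that this holds over every finite extension of the ground field if and only if no prime that splits in $K$ divides both conductors.
\end{abstract}

\maketitle

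\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$. A class $\cA\in\Br(X)$ can be evaluated at local points, which gives a map $\ev_{\cA,v}:X(k_v)\to\Br(k_v)$ for each place $v$. Manin~\cite{Manin} observed that the locally constant function
\begin{equation}\label{eq:BM}
X(\bbA_k)\to\bbQ/\bbZ,\qquad (x_v)_v\mapsto\sum_v\inv_v\cA(x_v)
\end{equation}
vanishes on $X(k)$. If it is not identically zero then $X(k)$ is not dense in $X(\bbA_k)$, and $\cA$ is said to \emph{obstruct weak approximation}. The class $\cA$ is \emph{transcendental} if it lies outside $\Br_1(X)=\ker(\Br(X)\to\Br(\bar X))$.

We are concerned with the Kummer surfaces $Y=\Kum(E\times E')$, where $E$ and $E'$ have complex multiplication by orders in the same imaginary quadratic field $K$. These are singular K3 surfaces. Using the description of their Brauer groups by Skorobogatov and Zarhin~\cite{SZ}, transcendental obstructions were found by Ieronymou and Skorobogatov~\cite{IS,IScorr} in their work on diagonal quartics, and by Newton~\cite{Newton}. Alaa Tawfik and Newton~\cite[Theorem~1.5]{AN} then proved that if $k=\bbQ$ and both orders are maximal, a transcendental class of odd prime order $p$ always obstructs weak approximation, except possibly when $p=3$ and $K=\bbQ(\zeta_3)$. Their proof goes through the list of surfaces over $\bbQ$ that carry such a class. More recently, Ambrosi, Newton and Pagano~\cite{ANP}, building on~\cite{BN}, treated classes of order $p$ on products of elliptic curves with good reduction over any $p$-adic field. They show that the class attached to a homomorphism $E[p]\to E'[p]$ has non-constant evaluation if that homomorphism does not extend to the integral models, and they apply this criterion to curves with complex multiplication.

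Our first theorem places no condition on the ground field, the CM field, the order of the class or the reduction of the curves.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, let $K$ be an imaginary quadratic field and let $Y=\Kum(E\times E')$, where $E,E'$ are elliptic curves over $k$ with $\End\bar E=\End\bar E'=\cO_K$. Let $\cA\in\Br(Y)$ and let $n$ be the order of its image in $\Br(\bar Y)$.
\begin{enumerate}[label=(\roman*)]
\item Let $p^r>1$ be a prime power dividing $n$. For some place $v\mid p$, the image of $\ev_{\cA,v}$ contains a coset of $\Br(k_v)[p^r]$. If $p$ does not split in $K$, or if $K\not\subset k$, this holds for every $v\mid p$.
\item The function~\eqref{eq:BM} on $Y(\bbA_k)$ takes every value in $n^{-1}\bbZ/\bbZ$.
\end{enumerate}
In particular, every transcendental element of $\Br(Y)$ obstructs weak approximation.
\end{theorem}

For non-maximal orders there can be exceptions. We determine exactly which geometric classes give rise to them.

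\begin{theorem}\label{thm:orders}
Let $E,E'$ be elliptic curves over a number field $k$ such that $\End\bar E$ and $\End\bar E'$ are the orders of conductors $f$ and $f'$ in $K$, and let $Y=\Kum(E\times E')$. Let $g$ be the largest divisor of $\gcd(f,f')$ all of whose prime factors split in $K$. There is a cyclic subgroup $\cZ\subset\Br(\bar Y)$ of order $g$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Parts (i) and (ii) of Theorem~\ref{thm:main} hold, over $k$ and over its finite extensions, if $n$ is taken to be the order of the image of $\cA$ in $\Br(\bar Y)/\cZ$.
\item Each element of $\cZ$ is, for some finite extension $k_1/k$, the image of a class in $\Br(Y_{k_1})$ whose evaluation map is zero at every place of $k_1$.
\end{enumerate}
Thus all transcendental classes over all finite extensions of $k$ obstruct weak approximation if and only if $g=1$.
\end{theorem}

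\begin{corollary}\label{cor:Q}
For $k=\bbQ$, Theorem~\ref{thm:main} holds as stated whenever $\End\bar E$ and $\End\bar E'$ are orders in $K$, maximal or not.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:main} covers the transcendental classes of orders $3$ and $9$ for $K=\bbQ(\zeta_3)$, whose evaluation was left open in~\cite{AN}. For example, let $E:y^2=x^3+16$ and $E':y^2=x^3+a^2$ with $a\in\bbQ^\times$. The map $E[3]\to E'[3]$ that kills $(-4,4\sqrt{-3})$ and sends $(0,4)$ to $(0,a)$ is Galois equivariant and not $\cO_K$-linear. By~\cite[Theorem~2.4, Proposition~3.3]{SZ}, it gives a transcendental class of order $3$ on the Kummer surface $u^2=(x^3+16)(t^3+a^2)$. This class therefore takes three values on the $3$-adic points, for every $a$.
\item Theorem~\ref{thm:main}(i) does not extend to all singular K3 surfaces: see~\cite[Theorem~2.3]{IScorr}.
\item We evaluate Brauer classes by the cup product formula of~\cite{SZ}. The use of simultaneous quadratic twists, and the idea of telling torsors apart by their function fields and discriminants, come from~\cite{IS,IScorr,AN}. The calculation in Lemma~\ref{lem:different} is of the kind found in~\cite{Kawachi,GL}. To deal with bad reduction, we use corestriction to show that it suffices to find a single point, on a twist of one of the two curves, whose Kummer class stays sufficiently ramified over a convenient extension.
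\end{enumerate}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} reduces Theorems~\ref{thm:main} and~\ref{thm:orders}(a) to a local statement, Theorem~\ref{thm:local}. We prove it for split primes in Section~\ref{sec:split}, for odd non-split primes in Section~\ref{sec:odd} and for $p=2$ non-split in Section~\ref{sec:two}. Section~\ref{sec:const} contains the proofs of Theorem~\ref{thm:orders}(b) and Corollary~\ref{cor:Q}.

\subsection*{Notation}
We write $\Gamma_k=\Gal(\bar k/k)$, and $E^\delta$ for the quadratic twist of $E$ by $\delta$. On $\bar\bbQ_p$ we use the valuation $\nu$ with $\nu(p)=1$. For a finite extension $L/\bbQ_p$, the normalised valuation is $\ord_L=e_L\nu$, and we call $\ord_L x$ the \emph{order} of $x$ in $L$. The \emph{leading coefficient} of $x$ is the residue class of $x\varpi^{-\ord_Lx}$, for a fixed uniformiser $\varpi$.

\section{Preliminaries}\label{sec:prelim}

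From now on, $k$ is a number field or a completion of one, and $E,E'$ are elliptic curves over $k$ with complex multiplication by the orders of conductors $f,f'$ in $K\subset\bar k$. We normalise both actions of $K$ using the tangent spaces, so that every homomorphism $\bar E\to\bar E'$ is $K$-linear. Let $H=\Hom(\bar E,\bar E')$. The group $\Gamma_{kK}$ acts on $H$ through a character $\eta$ with values in the group $\mu(K)$ of roots of unity in $K$.

\subsection{Transcendental Brauer groups}
Fix a prime $p$, and let $\Lambda,\Lambda'$ be the $p$-adic Tate modules of $E,E'$. Each is free of rank one over the $p$-adic completion of the relevant order. By a \emph{form} we mean an element of
\[\cF=\Hom(\Lambda\otimes_{\bbZ_p}\Lambda',\mu_{p^\infty}).\]
The Weil pairing identifies $\cF[p^N]$ with $\Hom(E[p^N],E'[p^N])$. So $\cF$ contains $\cF^\alg=H\otimes\bbQ_p/\bbZ_p$, whose elements we call \emph{algebraic}. The other forms are \emph{transcendental}. The Rosati involution is complex conjugation, so a form is algebraic exactly when it vanishes on the rank two lattice
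\[S=\{s\in\Lambda\otimes\Lambda'\mid(\beta\otimes1)s=(1\otimes\beta)s\text{ for all }\beta\in K\}.\]
By~\cite[Proposition~1.3 and \S3]{SZ},
\[\Br(\bar Y)[p^\infty]=\Br(\bar E\times\bar E')[p^\infty]=\cF/\cF^\alg=\Hom(S,\mu_{p^\infty}).\]

Suppose that $p\cO_K=\lambda\bar\lambda$ splits. Let $U_\lambda$ be the intersection of $\Lambda$ with the $\lambda$-component of $\Lambda\otimes\bbQ$, and define $U_{\bar\lambda},U'_\lambda,U'_{\bar\lambda}$ similarly. Put $a=\ord_pf$ and $a'=\ord_pf'$. There is a basis $u,t$ of $\Lambda$ such that $u$ generates $U_\lambda$ and $w=p^at-u$ generates $U_{\bar\lambda}$, and likewise for $\Lambda'$. Then $S$ has basis $u\otimes u'$, $p^{-\min(a,a')}(w\otimes w'-u\otimes u')$. So the characters of $S$ that vanish on $U_\lambda\otimes U'_\lambda$ and on $U_{\bar\lambda}\otimes U'_{\bar\lambda}$ form a cyclic group of order $p^{\min(a,a')}$.

\begin{definition}
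Let $\cZ\subset\Br(\bar Y)$ be the sum of these cyclic groups over all split primes. It is cyclic of order $g$.
\end{definition}

\subsection{Evaluation maps}
Twisting $E$ and $E'$ by the same $\delta$ does not change the Galois module $\cF$ or the surface $Y$. Let $L/k$ be a field extension, let $b\in\cF^{\Gamma_L}$ and let $\delta\in L^\times$. For $P\in E^\delta(L)$ and $Q\in E'^\delta(L)$, with Kummer classes $\chi_P$ and $\chi_Q$, put
\[\langle P,Q\rangle_b=b_*(\chi_P\cup\chi_Q)\in\Br(L).\]
This pairing is bilinear. Every point of $Y(L)$ lies above the image in $(E\times E')/\pm1$ of such a pair $(P,Q)$, for some $\delta$. The following variant of the formula in~\cite[\S3]{SZ} allows $p=2$.

\begin{lemma}\label{lem:eval}
Let $\cA\in\Br(Y)$ have $p$-power order. There exist $\cA_0\in\Br(k)$ and $b\in\cF^{\Gamma_k}$ such that $b$ represents the image of $\cA$ in $\Br(\bar Y)$ and
\[\cA(y)=\cA_0+\langle P,Q\rangle_b\]
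for all $L,\delta,P,Q$ as above and all $y\in Y(L)$ above the image of $(P,Q)$.
\end{lemma}

\begin{proof}
The images in $Y$ of $E\times\{O\}$ and $\{O\}\times E'$ are projective lines, and each meets the exceptional line over the origin in a $k$-point. So $\cA$ restricts to the same constant $\cA_0$ on these three lines. We may assume $\cA_0=0$.

Lift $\cA$ to $\rH^2(Y,\mu_{p^N})$. Put $A=E^\delta\times E'^\delta$ and pull the lift back to $A\setminus A[2]$. By purity it extends to a class in $\rH^2(A,\mu_{p^N})$. The associated Brauer class agrees with $\cA$ on the blow-up of $A$ in $A[2]$. Hence it takes the value $\cA(y)$ at $(P,Q)$ and vanishes on both axes. Over $\bar L$, the K\"unneth component of our class in $\rH^1\otimes\rH^1\otimes\mu_{p^N}=\cF[p^N]$ is a form $b$, independent of $L$ and $\delta$.

Subtracting the pull-backs of the restrictions to the axes changes neither $b$ nor the Brauer class, and gives a class in $\rH^2(A,\mu_{p^N})$ that vanishes on both axes. Such a class is determined by $b$. Indeed, the origins split off $\rH^0$ from the cohomology complexes of the two curves, and the tensor product of the remaining summands has no cohomology below degree $2$, where it has $\rH^1\otimes\rH^1$. Now take the cup product under $b$ of the torsors given by multiplication by $p^N$ on the two factors. It also vanishes on both axes and has component $b$ (this fixes our choice of sign). So the two classes agree.
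\end{proof}

\begin{lemma}\label{lem:div}
In Lemma~\ref{lem:eval}, suppose that $p=2$, and let $L\supset k$ be a finite extension of $\bbQ_\ell$ for some prime $\ell$. Then $b\in2\cF^{\Gamma_L}$.
\end{lemma}

\begin{proof}
The obstruction is the coboundary $\partial b\in\rH^1(L,\cF[2])$. Let $T\in E[2]$ and $T'\in E'[2]$ be non-zero, and work over $M=L(T,T')$. For $\delta\in M^\times$, the class $\chi_T$ on $E^\delta$ is the coboundary of $T$ for multiplication by $2$ on the Tate module. The compatibility of cup products with coboundaries gives
\[\langle T,T'\rangle_b=\partial b\cup T\cup\chi_{T'},\]
where $\chi_{T'}$ is taken in $\rH^1(M,E'[2])$. Twisting by $\delta$ adds $(\delta)T'$ to $\chi_{T'}$, while by Lemma~\ref{lem:eval} the left-hand side does not depend on $\delta$. Hence $\partial b(T,T')\in\rH^1(M,\mu_2)$ is orthogonal to every $(\delta)$, so it is zero.

The module of $\mu_2$-valued functions on $E[2]\setminus\{O\}$ is the direct sum of the constants and $\Hom(E[2],\mu_2)$. Therefore $\cF[2]$ is a direct summand of the module of functions on the nine pairs $(T,T')$, and Shapiro's lemma gives $\partial b=0$.
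\end{proof}

\subsection{Reduction to a local statement}

\begin{definition}
Let $k/\bbQ_p$ be finite. A form $b\in\cF^{\Gamma_k}$ is \emph{null} if $\langle P,Q\rangle_b=0$ for all $\delta\in k^\times$, $P\in E^\delta(k)$ and $Q\in E'^\delta(k)$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $k/\bbQ_p$ be finite and let $b\in\cF^{\Gamma_k}$ be null.
\begin{enumerate}[label=(\roman*)]
\item If $p$ splits in $K$, and $\lambda$ is the prime given by the inclusion $K\subset k$, then $b$ vanishes on $U_\lambda\otimes U'_\lambda$.
\item If $p$ does not split in $K$ and $b\in2\cF^{\Gamma_k}$, then $b$ is algebraic.
\end{enumerate}
\end{theorem}

The divisibility condition in (ii) is automatic for odd $p$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:orders}(a), assuming Theorem~\ref{thm:local}]
It suffices to prove Theorem~\ref{thm:orders}(a). Apply Lemma~\ref{lem:eval} to each primary component of $\cA$. After subtracting a constant, $\cA$ induces a bilinear map on each $E^\delta(k_v)\times E'^\delta(k_v)$. So the image of $\ev_{\cA,v}$ is stable under multiplication by integers.

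Let $b$ be the form attached to the $p$-primary component. Then the class of $p^{r-1}b$ is not in $\cZ$. If $p$ does not split, Lemma~\ref{lem:div} and Theorem~\ref{thm:local}(ii) show that $p^{r-1}b$ is not null at any $v\mid p$. If $p$ splits, then $p^{r-1}b$ is non-zero on $U_\lambda\otimes U'_\lambda$ for some $\lambda\mid p$. When $K\not\subset k$ this holds for both $\lambda$, as $\Gamma_k$ interchanges them. By Theorem~\ref{thm:local}(i), $p^{r-1}b$ is not null at any $v$ that lies under a place of $kK$ above $\lambda$.

At such a place, $\ev_{\cA,v}$ takes a value of order divisible by $p^r$, so its image contains $\Br(k_v)[p^r]$. This proves (i). For (ii), use one such place for each prime dividing $n$, and take the value $0$ at all other places.
\end{proof}

From here to the end of Section~\ref{sec:two}, $k$ is a finite extension of $\bbQ_p$.

\begin{lemma}\label{lem:norm}
Let $b$ be null and let $L/k$ be finite.
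\begin{enumerate}[label=(\roman*)]
\item Let $b'\in\bbZ b+H^{\Gamma_L}\otimes\bbQ_p/\bbZ_p$. Then $\langle P,Q\rangle_{b'}=0$ in $\Br(L)$ for all $\delta\in k^\times$, $P\in E^\delta(k)$ and $Q\in E'^\delta(L)$.
\item Suppose that $b$ is transcendental and that $\Gamma_L$ acts trivially on $H$. Then every subgroup $C'\subset E'[p]$ of order $p$ is the image of a $\Gamma_L$-homomorphism $\varphi:E[p]\to E'[p]$ with the following property: for all $\delta\in k^\times$ and $P\in E^\delta(k)$, there is $Q\in E'^\delta(L)$ with $\varphi_*\chi_P=\chi_Q$ in $\rH^1(L,E'^\delta[p])$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Cor_{L/k}\langle P,Q\rangle_b=\langle P,\Tr_{L/k}Q\rangle_b=0$, and corestriction is injective on Brauer groups of local fields. A form coming from a homomorphism defined over $L$ gives the zero pairing, because Kummer images are isotropic. This proves (i).

In (ii), the $p$-torsion of $\bbZ b+\cF^\alg$ is a hyperplane in $\Hom(E[p],E'[p])$, fixed pointwise by $\Gamma_L$. It contains a non-zero element $\varphi$ of the plane $\Hom(E[p],C')$. By (i), $\varphi_*\chi_P$ is orthogonal to the Kummer image of $E'^\delta(L)$. By Tate duality it lies in that image.
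\end{proof}

\begin{lemma}\label{lem:isog}
In proving Theorem~\ref{thm:local}(ii), we may assume that $\ord_pf\leq\ord_pf'$, and that either $f=f'=1$ or $p\mid f$.
\end{lemma}

\begin{proof}
The first assumption is allowed by symmetry. There are $k$-isogenies $E_0\to E$ and $E_0'\to E'$, of degrees $f$ and $f'$, from curves with complex multiplication by $\cO_K$. They identify the Tate modules $\Lambda_0,\Lambda_0'$ with the largest $\cO_K$-stable sublattices of $\Lambda,\Lambda'$. If $p\nmid f$ then $\Lambda=\Lambda_0$. So $S$ is stable under $\cO_K\otimes1$, hence under $1\otimes\cO_K$, and therefore $S\subset\Lambda_0\otimes\Lambda'_0$. The restriction of $b$ to $\Lambda_0\otimes\Lambda_0'$ satisfies the hypotheses of the theorem, and it is algebraic only if $b$ is.
\end{proof}

\subsection{Local fields and Hasse invariants}
We recall some standard facts, for which see~\cite{Serre}. Let $L/\bbQ_p$ be finite. The \emph{break} $t_L(\chi)$ of a character $\chi$ of $\Gamma_L$ with conductor exponent $c$ is $\max(c-1,0)/e_L$. For $M/L$ finite with different $\frD_{M/L}$, put
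\[\frd(M/L)=\nu(\frD_{M/L})+1/e_M-1/e_L\leq\nu(\frD_{M/L}).\]
This is additive in towers and vanishes for tame extensions. If $M/L$ is abelian, the conductor-discriminant formula says that $\frd(M/L)$ is the mean of the breaks of its characters.

Suppose that $\mu_p\subset L$. The \emph{level} of $a\in L^\times$ is
\[s_L(a)=\min\Bigl(\frac p{p-1},\ \sup_{w\in L^\times}\nu(aw^p-1)\Bigr).\]
We have $s_L(aa')\geq\min(s_L(a),s_L(a'))$, with equality if the two levels differ. If $p\nmid\ord_L\rho$, then $s_L(\rho)=0$, and $s_L(1+\rho)=\nu(\rho)$ provided that $0<\nu(\rho)<p/(p-1)$. Every class of level less than $p/(p-1)$ has one of these two shapes. The Kummer character of $a$ has break $t_L(a)=p/(p-1)-s_L(a)$. If $M/L$ is abelian and $t_L(a)$ exceeds the breaks of all its characters, then computing $\frd(M(\sqrt[p]a)/L)$ in two ways gives
\begin{equation}\label{eq:break}
t_M(a)=t_L(a)-\frd(M/L).
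\end{equation}
We also use the leading term of the degree $p$ Hilbert symbol, see~\cite[XV, \S3]{Serre} and~\cite[\S4]{BK}.
\begin{enumerate}[label=(H)]
\item If $\nu(x),\nu(y)>0$, $\nu(xy)=p/(p-1)$ and $p\nmid\ord_Lx$, then, for fixed $x$, the symbol $(1+x,1+y)$ is a non-trivial additive character of the leading coefficient of $y$. For $p=2$ it is $(-1)^{\Tr(xy/4)}$, where the trace is from the residue field to $\bbF_2$.
\end{enumerate}

Now suppose that $p$ does not split in $K$, so that $E$ has potentially supersingular reduction. Let $h$ be the minimum of $p/(p+1)$ and the valuation of the Hasse invariant of a good model of $E$. Define $h'$ likewise for $E'$. For a subgroup $C$ of order $p$, let $\deg C$ be the valuation of the map induced by $E\to E/C$ on the invariant differentials of good models. By~\cite[\S3.10]{Katz}, one such subgroup has degree $1-h$ and the others have degree $h/p\leq1-h$. By~\cite{Gross} (see also~\cite[Lemma~4.8]{CM}),
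\begin{equation}\label{eq:h}
h=p^{-\ord_pf}\cdot\begin{cases}p/(p+1)&\text{if $p$ is inert in $K$,}\\ 1/2&\text{if $p$ is ramified in $K$.}\end{cases}
\end{equation}
Under the assumptions of Lemma~\ref{lem:isog} we have $h'\leq h$.

\section{The case of $p$ split in $K/\bbQ$}\label{sec:split}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Write $U=U_\lambda$, $U'=U'_\lambda$ and $d=[k:\bbQ_p]$. Since $E(k)$ has finite torsion, $\Lambda\otimes\bbQ$ has no non-zero invariants. Local duality and the Euler characteristic formula show that $\rH^1(k,U)$ has rank $d$.

Let $E(k)^\wedge$ be the $p$-adic completion of $E(k)$. The logarithm identifies $E(k)^\wedge\otimes\bbQ$ with the tangent space. This has dimension $d$, and $K\otimes\bbQ_p$ acts on it through $K_\lambda$. So the Kummer map identifies it with $\rH^1(k,U)\otimes\bbQ$. The cokernel of $E(k)^\wedge\to\rH^1(k,\Lambda)$ is torsion-free, being the Tate module of $\rH^1(k,E)$. Hence the image of $\rH^1(k,U)$ in $\rH^1(k,\Lambda)$ lies in the image of $E(k)^\wedge$. The same holds for $E'$, so $b$ pairs $\rH^1(k,U)$ and $\rH^1(k,U')$ to zero.

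Suppose that $b$ is non-zero on $U\otimes U'$. Then some multiple of $b$ induces a perfect pairing $U/p\times U'/p\to\mu_p$. Let $a=\dim\rH^0(k,U/p)$ and $a'=\dim\rH^0(k,U'/p)$. The dual spaces $\rH^1(k,U/p)$ and $\rH^1(k,U'/p)$ have dimension $d+a+a'$. Since $\rH^1(k,U)[p]=\rH^0(k,U/p)$, their subspaces $\rH^1(k,U)/p$ and $\rH^1(k,U')/p$ have dimensions $d+a$ and $d+a'$. As $d>0$, these subspaces are too large to be orthogonal. This is a contradiction.
\end{proof}

\section{The case of $p$ odd and non-split in $K/\bbQ$}\label{sec:odd}

In this section we prove Theorem~\ref{thm:local}(ii) for odd $p$. We make the assumptions of Lemma~\ref{lem:isog} and suppose, for a contradiction, that $b$ is null and transcendental.

Let $k'$ be the biquadratic extension of $k$. It has ramification index $2$, and contains $K$ and the square roots of all elements of $k$. Let
\[L=k'(E[4],E'[4]).\]
The group $\Gamma_L$ acts trivially on $H/4$, hence on $H$. By~\cite{ST}, both curves have good reduction over $L$. Moreover, the inertia group of $k'$ acts on their $2$-adic Tate modules by characters with values in $\mu(K)$, and the inertia group of $L/k'$ is the image of this pair of characters. Let $z$ be the standard parameter on the formal group of a good model of $E$ over $L$.

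\begin{lemma}\label{lem:different}
\begin{enumerate}[label=(\roman*)]
\item We have $he_L\geq p$.
\item There is an $L$-rational subgroup $C\subset E[p]$ of order $p$ with the following property. Let $q:E/C\to E$ be the isogeny dual to the quotient map. If $P\in E(k')$ and the $L$-scheme $q^{-1}(P)$ is the spectrum of a field $M$, then $\nu(\frD_{M/L})\leq h/p$. If $p=3$ and $\End\bar E=\bbZ[\zeta_3]$, we may take $C=E[\sqrt{-3}]$.
\item No $P\in E(k')$ lies in the formal group and satisfies $p\nmid\ord_Lz(P)$ and $\nu(z(P))<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C'\subset E'[p]$ of degree $h'/p$, let $\varphi$ be as in Lemma~\ref{lem:norm}(ii) and put $C=\ker\varphi$. Since $C'$ is $L$-rational, $h'/p$ is a positive multiple of $1/e_L$. This gives (i).

For $P\in E(k')$, the point $4P$ is a sum of $k$-points of quadratic twists of $E$. So $\varphi_*\chi_P\in\rH^1(L,C')$ dies in $\rH^1(L,E')$, and hence it is the class of a fibre of $E'\to E'/C'$ over an $L$-point. It is also the class of $q^{-1}(P)$, via $E[p]/C\cong C'$. A fibre of $E'\to E'/C'$ extends, in the good model, to the spectrum of a monogenic $\cO_L$-algebra whose different has valuation $\deg C'\leq h/p$. This proves the bound in (ii). If $p=3$, $\End\bar E=\bbZ[\zeta_3]$ and $C\neq E[\sqrt{-3}]$, replace $\varphi$ by $\varphi\circ\sqrt{-3}$. This is allowed because $\sqrt{-3}$ preserves $E(k')$.

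Suppose that $P$ is as in (iii). Put $i=\ord_Lz(P)$ and $a=\deg(\ker q)=1-\deg C\geq h$. The non-zero points of $\ker q$ lie in the formal group, and their parameters have valuation $a/(p-1)$. Let $q(R)=P$. By Weierstrass preparation, the parameter $z_R$ of $R$ has valuation $i/(pe_L)$. So $M=L(R)$ is totally ramified of degree $p$ and $\ord_Mz_R=i$. Let $\varpi$ be a uniformiser of $M$ and let $\sigma$ be a non-identity $L$-embedding of $M$. Since $p\nmid i$, expanding $z_R$ in the basis $1,\varpi,\dots,\varpi^{p-1}$ gives
\[\nu(\sigma\varpi/\varpi-1)=\nu(\sigma z_R/z_R-1)=\frac a{p-1}-\frac i{pe_L}.\]
Therefore
\[\nu(\frD_{M/L})=a-\frac{(p-1)(i-1)}{pe_L}>h-\frac{(p-1)h}p=\frac hp,\]
which contradicts (ii).
\end{proof}

\subsection{Tame ramification}

\begin{lemma}\label{lem:tame}
We have $p=3$ and $K=\bbQ(\zeta_3)$, and $L/k'$ is wildly ramified.
\end{lemma}

\begin{proof}
Suppose not, and let $m$ be the ramification index of $L/k'$. We claim that $m<p$. If $\mu(K)=\{\pm1\}$, or if $p=3$, $K=\bbQ(\zeta_3)$ and $L/k'$ is tame, then both characters of inertia have order at most $2$, so $m\leq2$. In the remaining cases $K=\bbQ(i)$, or $K=\bbQ(\zeta_3)$ and $p\geq5$. Then $K$ is unramified at $p$, so the characters extend to the inertia group of $k$. Since tame inertia is procyclic and $k'/k$ has ramification index $2$, we get $m\mid2$ and $m\mid3$ respectively. This proves the claim.

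Let $G=\Gal(L/k')$ and let $F_i\subset E(L)$ be the subgroup of the formal group where $\ord_Lz\geq i$. Each $F_i/F_{i+1}$ is a line over the residue field with a semilinear action of $G$. It is cohomologically trivial, by tameness and Hilbert's Theorem 90. Hence $F_i^G\to(F_i/F_{i+1})^G$ is surjective. Inertia acts on $F_i/F_{i+1}$ by a fixed character times the $i$th power of a faithful one. So $(F_i/F_{i+1})^G\neq0$ for some $1\leq i\leq m$. This gives $P\in E(k')$ with $\ord_Lz(P)=i<p\leq he_L$, contradicting Lemma~\ref{lem:different}(iii).
\end{proof}

\subsection{CM by $\bbZ[\zeta_3]$}
Suppose that $f=f'=1$ and put $\pi=\sqrt{-3}$. Over $k'$ we can write
\[E:y^2=1+ax^3,\qquad E':y^2=1+a'x^3,\qquad a,a'\in k^\times.\]
The points $(0,\pm1)$ of $E[\pi]$ are rational over $k'$, and $k'(E[3])=k'(\sqrt[3]{a/4})$. The Kummer map for the isogeny $\pi$ is
\[\alpha:E(k')\to k'^\times/k'^{\times3},\qquad(x,y)\mapsto(y-1)/(y+1).\]
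Define $\alpha'$ in the same way.

\begin{lemma}\label{lem:cube}
One of $a/4$, $a'/4$ and $aa'/16$ is a cube in $k'$.
\end{lemma}

\begin{proof}
An element $\sigma\in\Gamma_{k'}$ acts on $E[3]$ and $E'[3]$ as $1+\gamma(\sigma)\pi$ and $1+\gamma'(\sigma)\pi$, for characters $\gamma,\gamma':\Gamma_{k'}\to\bbF_3$. We may assume that both are non-zero. Then $a/a'$ is not a cube. Otherwise $\Gamma_{k'}$ would act trivially on $H$, and by Lemma~\ref{lem:norm}(ii) it would preserve every line in $E'[3]$.

Thus $\eta$ has order $3$ on $\Gamma_{k'}$, so $\pi$ kills the $\Gamma_{k'}$-invariant algebraic forms. Multiplying $b$ by a power of $\pi$, we get a $\Gamma_{k'}$-invariant transcendental form whose product with $\pi$ is algebraic. It is killed by $3$, so it is a $\Gamma_{k'}$-homomorphism $\varphi:E[3]\to E'[3]$ with $\varphi\pi\neq\pi\varphi$. Equivariance says that $\gamma(\sigma)\varphi\pi=\gamma'(\sigma)\pi\varphi$. Hence $\gamma$ and $\gamma'$ have the same kernel, and $a'/4\equiv(a/4)^{\pm1}$ modulo cubes. The sign $+$ has been excluded.
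\end{proof}

\begin{lemma}
The orders of $a$ and $a'$ in $k'$ are divisible by $3$.
\end{lemma}

\begin{proof}
The invariant forms that give the zero pairing on $E(k')\times E'(k')$ make up a module over $\cO_K\otimes\cO_K\otimes\bbZ_3$. It contains $b$, by Lemma~\ref{lem:norm}(i). This ring is local and $\Lambda\otimes\Lambda'$ is free of rank one over it. So every non-zero submodule of $\cF$ contains the forms that factor through $E[\pi]\otimes E'[\pi]$. Therefore the cubic Hilbert symbol $(\alpha(P),\alpha'(Q))$ is trivial for all $P\in E(k')$ and $Q\in E'(k')$.

If $w\in k'^\times$ and $\nu(aw^3)>0$, Hensel's lemma gives $u$ with $\nu(u)>0$ and $u(1-u^2)=aw^3$. The point $(w/u,1/u)$ has $\alpha=(1-u)/(1+u)$. So $\alpha$ takes values $1+\rho$, where $\rho$ has any positive order congruent to $\ord_{k'}a$ modulo $3$ and any leading coefficient. The same holds for $\alpha'$.

Suppose that $3\nmid\ord_{k'}a$. By Lemma~\ref{lem:cube}, $\ord_{k'}a'$ is congruent to $-\ord_{k'}a$ or to $0$. The integer $3e_{k'}/2$ is a positive multiple of $3$. In the first case, (H) therefore gives a non-trivial symbol. In the second, $\alpha'$ takes a non-trivial unramified value. This pairs non-trivially with $\alpha(P)=ax^3/(y+1)^2$ for $P$ near $(0,1)$, whose order is prime to $3$. Both cases are impossible, and the argument for $a'$ is symmetric.
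\end{proof}

Since $h=h'=1/2$, we may interchange the curves and assume that $t:=t_{k'}(a)\geq t_{k'}(a')$. The last lemma gives $t<3/2$. Let
\[L_0=k'(\sqrt[3]a,\sqrt[3]{a'})=k'(E[2],E'[2]).\]
The extension $L/L_0$ has $2$-power degree, so Lemma~\ref{lem:tame} gives $t>0$. Choose $x\in k$ so that $\rho=1+ax^3$ has maximal valuation. Then $3\nmid\ord_k\rho$ and $\nu(\rho)=3/2-t$. The point $P=(x,\sqrt\rho)$ lies in $E(k')$, and $\alpha(P)$ has level $\nu(\rho)/2$. So
\[t_{k'}(\alpha(P))=3/4+t/2>t.\]
The eight elements $a^ia'^j$ with $0\neq(i,j)\in\bbF_3^2$ have breaks at most $t$. By Lemma~\ref{lem:cube}, two of them are powers of $4=1+3$ modulo cubes, so they have breaks at most $1/2$. Hence $\frd(L_0/k')\leq(6t+1)/9$, and~\eqref{eq:break} gives
\[t_{L_0}(\alpha(P))\geq\frac34+\frac t2-\frac{6t+1}9=\frac{23}{36}-\frac t6>\frac7{18}.\]
As $L/L_0$ is tame, $M=L(\sqrt[3]{\alpha(P)})$ is a cubic extension of $L$ with
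\[\nu(\frD_{M/L})\geq\frd(M/L)>\frac23\cdot\frac7{18}>\frac16=\frac h3.\]
This contradicts Lemma~\ref{lem:different}(ii).

\subsection{CM by non-maximal orders in $\bbQ(\zeta_3)$}
It remains to treat the case $3\mid f$ and $3\mid f'$, in which $h\leq1/6$. The character $\eta$ is the ratio of the characters of $\Lambda'$ and $\Lambda$, so its values lie in $\bbZ_3+3\bbZ_3[\zeta_3]$. Hence $\eta^2=1$. The two characters of inertia on the $2$-adic Tate modules therefore have the same cubic part. So the wild inertia subgroup of $\Gal(L/k)$ is generated by an element $\sigma$ of order $3$, which acts non-trivially on the special fibre of $E$. Let $N=L^\sigma$, a tame Galois extension of $k$.

Write $E:y^2=F(x)$ over $k$, with $F$ monic. A substitution $x=u^2X+r$, $y=u^3y_1$ over $L$ gives a good model
\[y_1^2=X^3+a_2X^2+a_4X+a_6,\qquad\nu(a_2)=h,\quad\nu(a_4)=0.\]
The disc $\nu(x-r)\geq2\nu(u)$ is Galois stable, by the uniqueness of good models. Since $\sigma$ acts on the special fibre with order $3$, the element $r_0=(\sigma r-r)/u^2$ is a unit. No $x\in N$ lies in the disc: the corresponding $X$ would be integral and satisfy $\sigma X\equiv X-r_0$ in the residue field, on which $\sigma$ acts trivially.

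Choose $x\in N$ with $\nu(x-r)$ maximal. Then $\nu(X)<0$, and $3\nmid\ord_L(x-r)$ by maximality. Choose $c\in\cO_N$ with $\Tr_{N/k}c=1$. All conjugates of $x$ are equally close to $r$, so we may replace $x$ by $\Tr_{N/k}(cx)$ and assume that $x\in k$. Then $P=(x,\sqrt{F(x)})$ lies in $E(k')$ and in the formal group.

Let $\tau=\nu(\sigma\varpi/\varpi-1)$ for a uniformiser $\varpi$ of $L$. For $w\in L^\times$ we have $\nu(\sigma w/w-1)\geq\tau$, with equality if $3\nmid\ord_Lw$. Taking $w=x-r$ gives $\tau=-\nu(X)=2\nu(z(P))$. For $w=a_2^2/a_4=F''(r)^2/(4F'(r))$ we have
\[\frac{\sigma w}w=\frac{(1+3r_0/a_2)^2}{1+(2a_2r_0+3r_0^2)/a_4},\]
so $\tau\leq\nu(\sigma w/w-1)=h$. The ramification jump $\tau e_L$ of the cyclic cubic extension $L/N$ is prime to $3$ unless $\tau=1/2$. Hence $3\nmid\ord_Lz(P)$ and $\nu(z(P))\leq h/2$. This contradicts Lemma~\ref{lem:different}(iii), and proves Theorem~\ref{thm:local}(ii) for odd $p$.\qed

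\section{The case of $p=2$ non-split in $K/\bbQ$}\label{sec:two}

We again make the assumptions of Lemma~\ref{lem:isog}, and suppose that $b=2b_1$ is null and transcendental, with $b_1\in\cF^{\Gamma_k}$. Replacing $b_1$ by a multiple, we may assume that $b_1|_S$ has order $4$. For elements of a field, $\equiv$ denotes equality modulo squares.

Write $E^\delta:\delta y^2=\prod_T(x-r_T)$, where $T$ runs over the points of order $2$. The Weil pairing of $\chi_P$ with $T$ is the square class $\alpha_T(P)=\delta(x-r_T)$. We identify $\cF[2]$ with $E[2]\otimes E'[2]$. Over a field where $T$ and $T'$ are rational, the pairing attached to $T\otimes T'$ is the Hilbert symbol $(\alpha_T(P),\alpha_{T'}(Q))$.

Call $u\neq0$ \emph{small} if $\nu(r_Tu)>0$ for all $T$. A point $P_u$ with $x=1/u$ then lies on the twist by $\delta=u\prod_T(1-r_Tu)$, and
\begin{equation}\label{eq:small}
\alpha_T(P_u)\equiv\prod_{T''\neq T}(1-r_{T''}u).
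\end{equation}
By Hensel's lemma, a given twist $E^\delta$ has such points for which $u$ has any leading coefficient and any order of the same parity as that of $\delta$, subject only to smallness. We write $Q_{u'}$ for the analogous points on twists of $E'$.

\subsection{Maximal orders in which $2$ is inert}
Suppose that $2$ is inert and $f=f'=1$. Let $k_1=k(K,E[2],E'[2])$. As $\Gamma_{kK}$ acts on $E[2]$ and $E'[2]$ through $\bbF_4^\times$, the ramification index of $k_1/k$ is odd.

The ring $\cO_K\otimes\cO_K\otimes\bbZ_2$ is a product of two factors, and this splits $S$ off from $\Lambda\otimes\Lambda'$ as a $\Gamma_{k_1}$-module. Accordingly $b=b^++b^-$, where $b^\pm\in2\cF^{\Gamma_{k_1}}$, $b^+$ is algebraic and $2b^-=0$. If $\eta$ is trivial on $\Gamma_{k_1}$, put $b'=b^-$. Otherwise $b^+$ is killed by some $\eta(\sigma)-1$ that divides $2$, and we put $b'=b$. In both cases $b'\in2\cF^{\Gamma_{k_1}}$ is transcendental of order $2$. By Lemma~\ref{lem:norm}(i), it pairs $E^\delta(k)$ and $E'^\delta(k_1)$ to zero for every $\delta\in k^\times$.

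Choose the equations over $k$ so that $\sum r_T=\sum r'_{T'}=0$. Since $h=2/3$, we have $\nu(j(E))\geq8$, so the three roots are equidistant. Thus the $r_T$ and their differences all have the same order $\varepsilon$ in $k_1$. Their leading coefficients define an injective additive map $T\mapsto\bar r_T$ from $E[2]$ to the residue field. Define $\varepsilon'$ and $\bar r'_{T'}$ likewise.

We claim that $\varepsilon+\varepsilon'$ is even. Since $b'\in2\cF^{\Gamma_{k_1}}$, we have $\langle T,T'\rangle_{b'}=0$ on every twist over $k_1$. The valuation map $\rH^1(k_1,E[2])\to E[2]$ sends $\chi_T$ to $\varepsilon T$. Twisting by the unramified non-square $\delta$ adds $(\delta)T$ to $\chi_T$ and $(\delta)T'$ to $\chi_{T'}$. So it changes $\langle T,T'\rangle_{b'}$ by $(\varepsilon+\varepsilon')b'(T,T')\in\bbZ/2\bbZ$. As $b'\neq0$, the claim follows.

Let $\Phi$ be the additive map on $E[2]\otimes E'[2]$ given by $T\otimes T'\mapsto\bar r_T\bar r'_{T'}$. Its kernel has dimension at most $2$. Choose $u\in k^\times$ such that $\varepsilon+\ord_{k_1}u$ is odd and lies between $0$ and $2e_{k_1}$. By the claim, there is a point $Q_{u'}$ over $k_1$, for the same $\delta$ as $P_u$, such that $\varepsilon+\varepsilon'+\ord_{k_1}(uu')=2e_{k_1}$ and $u'$ has any given leading coefficient. By~\eqref{eq:small}, $\alpha_T(P_u)$ is $1+r_Tu$ up to terms of higher order. So (H) gives
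\[\langle P_u,Q_{u'}\rangle_{b'}=\Tr\bigl(c\,\Phi(b')\bigr)\in\bbZ/2\bbZ,\]
where $c$ can be any non-zero element of the residue field. Hence $\Phi(b')=0$.

Repeat this calculation with both $k$ and $k_1$ replaced by an extension over which $\eta$ is trivial and $\varepsilon,\varepsilon'$ are even. It shows that $\Phi$ kills the plane $\cF^\alg[2]$. This plane is therefore the whole kernel of $\Phi$, so $b'$ is algebraic, a contradiction.

\subsection{The field of definition of the isogenies}
In all remaining cases $\End\bar E$ has even discriminant $4d$, so $R=\End\bar E\otimes\bbZ_2$ is $\bbZ_2[\sqrt d]$. Let $L\supset kK$ be the field cut out by the action of $\Gamma_k$ on $H$, and let $k_2=k(E[2])$. The next lemma uses only the existence of $b_1$ and the inequality $\ord_2f\leq\ord_2f'$. In particular, it also holds when $2$ splits in $K$.

\begin{lemma}\label{lem:L}
\begin{enumerate}[label=(\roman*)]
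\item $\Gamma_L$ acts on $E[4]$ and $E'[4]$ by the same scalars. In particular, $L$ contains $i=\sqrt{-1}$ and the ring class field $K_{4f}$ of conductor $4f$.
\item For $\sigma\in\Gamma_{kK}$, we have $\eta(\sigma)=1$ if $\sigma$ acts trivially on $E[2]$, and $\eta(\sigma)=-1$ otherwise. If $d$ is even then $L=kK$.
\item We have $L=k_2K=k_2(i)$. If $4\mid d$, then every element of $\Gamma_k\setminus\Gamma_{kK}$ moves $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $4$-torsion $W$ of $\bbZ b_1+\cF^\alg$ is a free $\bbZ/4\bbZ$-submodule of rank $3$ in $\Hom_{\Gamma_L}(E[4],E'[4])$. A space of singular $2\times2$ matrices has dimension at most $2$, so $W$ contains an isomorphism. Use it to identify $E[4]$ with $E'[4]$. Then each $\sigma\in\Gamma_L$ commutes with $W$. The centraliser of a non-scalar $2\times2$ matrix over $\bbF_2$ has dimension $2$. Applying this twice shows first that $\sigma=1+2\sigma_1$ and then that $\sigma_1$ is scalar modulo $2$.

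So the determinant is trivial on $\Gamma_L$, and $i\in L$. Every cyclic subgroup of $E[4]$ is $L$-rational, and one of the quotients has conductor $4f$. Hence $K_{4f}\subset L$.

(ii) Let $\sigma$ act on $\Lambda$ by $\psi=a_0+a_1\sqrt d\in R^\times$, and write $\eta=\eta(\sigma)$. Then $\sigma$ acts on $\Lambda'$ by $\eta\psi$, which also lies in $R^\times$. It acts on the $R$-module $S$ by $\eta\psi^2$ and on $\mu_{2^\infty}$ by $\psi\bar\psi$. So $\eta\psi-\bar\psi$ kills $b_1|_S$, and therefore it does not divide $2$ in $R$. If $\eta=\pm i$, then $R=\bbZ_2[i]$ and $\eta\psi-\bar\psi$ is a uniformiser, which is impossible. Since $\zeta_3\notin R$, we get $\eta=\pm1$. If $\eta=-1$ then $a_0$ is even, so $d$ is odd and $\sigma$ is non-trivial on $E[2]$. If $\eta=1$, apply (i).

(iii) By (ii), $L=k_2K$. An element $\sigma\notin\Gamma_{kK}$ acts on $\Lambda\cong R$ as $x\mapsto\beta\bar x$, with determinant $-\beta\bar\beta$. If $\sigma$ is trivial on $E[2]$ then $\beta\in1+2R$. In that case, and also when $4\mid d$, we have $\beta\bar\beta\in1+4\bbZ_2$, so $\sigma$ moves $i$. In particular $K\subset k_2(i)$.
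\end{proof}

\subsection{A criterion}
Now $h'\leq h\leq1/2$, and the formula $j=c_4^3/\Delta$ gives $\nu(j(E))=12h<8$. The Legendre form then shows that two of the roots are closer to each other than to the third. So we can write over $k$
\[E:y^2=x(x-r_1)(x-r_2)=x\bigl((x-m)^2-D\bigr),\]
where $r_1=m+\sqrt D$, $r_2=m-\sqrt D$ and
\[\kappa:=\nu(1-r_1/r_2)=4-\tfrac12\nu(j(E))=4-6h.\]
Let $T_0,T_1,T_2$ be the points of order $2$ with $x=0,r_1,r_2$. We use primes for the corresponding data on $E'$, so that $1\leq\kappa\leq\kappa'$.

By Lemma~\ref{lem:L}(i), some simultaneous twist of $E$ and $E'$ over $L$ has all its $4$-torsion rational. So all differences of roots, on both curves, lie in one square class of $L$. In particular $r_2\equiv r_2'$, and we can write $1-r_1/r_2=c^2$ and $1-r'_1/r'_2=c'^2$ with $c,c'\in L$. For a point $P\in E^\delta(L)\setminus E[2]$, put $\xi=x/r_2-1$. Then, in $L$,
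\begin{equation}\label{eq:xi}
\begin{aligned}
\delta r_2&\equiv(1+\xi)(1+c^2/\xi),&\quad\alpha_{T_0}(P)&\equiv1+c^2/\xi,\\
\alpha_{T_1}(P)&\equiv\xi(1+\xi),&\alpha_{T_2}(P)&\equiv\delta r_2\xi.
\end{aligned}
\end{equation}
Write $s=s_L$. For any $w\in L^\times$ with $\nu(w)>0$, we have
\begin{equation}\label{eq:level}
\begin{aligned}
s(1+w)&\geq\min\bigl(\nu(w)+s(w),\ 1+\nu(w)/2,\ 2\bigr),\\
s(1+w)&=\nu(w)+s(w)\quad\text{if }\nu(w)+2s(w)<2.
\end{aligned}
\end{equation}
This is clear if $w$ has odd order. Otherwise write $w=w_0^2(1+\rho)$, where $\nu(\rho)\geq2$ or $\rho$ has odd positive order, and use $1+w=(1+w_0)^2-2w_0+w_0^2\rho$.

\begin{proposition}\label{prop:crit}
There is no $x\in k$ such that the valuation $\omega$ and the level $\theta$ of $\xi=x/r_2-1$ in $L$ satisfy
\begin{equation}\label{eq:crit}
0<\omega<\kappa,\qquad\max(\omega,\kappa-\omega)+2\theta<2.
\end{equation}
\end{proposition}

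\begin{proof}
Such an $x$ is the coordinate of a point $P\in E^\delta(k)$ for some $\delta\in k^\times$. By~\eqref{eq:level},
\[s(1+\xi)=\omega+\theta,\qquad s(1+c^2/\xi)=\kappa-\omega+\theta,\qquad s(\delta r_2)>\theta.\]
Apply Lemma~\ref{lem:norm}(ii) with $C'=\langle T'_1\rangle$, and let $T$ generate $\ker\varphi$. We get $Q\in E'^\delta(L)$ with $\alpha_{T'_1}(Q)\equiv1$ and $\alpha_{T_0'}(Q)\equiv\alpha_T(P)$. Adding an element of $2E'^\delta(L)$, we may assume that $Q\notin E'[2]$. By~\eqref{eq:xi}, its coordinate $\xi'$ satisfies
\[\xi'\equiv1+\xi'\equiv\delta r_2\,\alpha_T(P),\qquad1+c'^2/\xi'\equiv\alpha_T(P).\]

Suppose that $T\neq T_0$. Then $\alpha_T(P)$ has level $\theta<1$. So $\xi'$, $c'^2/\xi'$, $1+\xi'$ and $1+c'^2/\xi'$ all have level $\theta$. One of the first two has positive valuation, and this contradicts~\eqref{eq:level}.

Suppose that $T=T_0$. Then $\xi'\equiv1+\xi'\equiv1+\xi$ has level $\omega+\theta$, which is less than both $2$ and $1+\omega/2$. If $\nu(\xi')>0$, then~\eqref{eq:level} forces $1+\nu(\xi')/2\leq\omega+\theta$. So in any case $\nu(\xi')<\omega$. Thus $c'^2/\xi'$ has valuation greater than $\kappa-\omega$ and level greater than $\theta$. By~\eqref{eq:level} and~\eqref{eq:crit},
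\[s(1+c'^2/\xi')>\kappa-\omega+\theta=s(\alpha_{T_0}(P)),\]
which is again a contradiction.
\end{proof}

\subsection{The choice of a point}
We now find $x\in k$ satisfying~\eqref{eq:crit} in all cases but one. First we approximate $r_2$ by an element $x_0\in k$. Note that $\nu(r_2)=\nu(\sqrt D)+1-\kappa$.
\begin{enumerate}[label=(A\arabic*)]
\item If $k_2/k$ is unramified, there is $x_0\in k$ with $\nu(x_0-r_2)\geq\nu(r_1-r_2)$, that is, $\nu(x_0/r_2-1)\geq\kappa$.
\item If $k_2/k$ is ramified and $\ord_kD$ is even, write $D=w^2(1+\rho)$ with $\ord_k\rho$ odd and $0<\nu(\rho)<2$. Then $x_0=m-w$ has $\nu(x_0/r_2-1)=\kappa-1+\nu(\rho)/2$.
\end{enumerate}

\smallskip\noindent$\bullet$ \emph{$\kappa\in\{1,2\}$.} It suffices to find $x$ such that $\xi$ has odd order in $k_2$ and $0<\omega<\kappa$. Indeed, $L=k_2(i)$ has break at most $1$ over $k_2$, because $-1=1-2$. So~\eqref{eq:break} gives $\theta\leq1/2$, which is enough if $\kappa=1$. If $\kappa=2$, then $2$ is inert by~\eqref{eq:h}. So $L=k_2K$ is unramified over $k_2$ and $\theta=0$.

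In case (A2), take $x=x_0$. In case (A1), take $x=x_0(1+\varpi)$ for a uniformiser $\varpi$ of $k$. This works because $c^2\in k_2$ is a square in $k_2(i)$, so it has even order in $k_2$, and hence $1/e_k<\kappa$.

There remains the case where $\ord_kD$ is odd. Then $\kappa=1$. Indeed, if $\kappa=2$ then $\nu(m)=\nu(r_2)=\nu(\sqrt D)-1$, which is not in $\nu(k^\times)$. We treat this case in Section~\ref{sec:last}.

\smallskip\noindent$\bullet$ \emph{$\kappa>2$.} By~\eqref{eq:h}, we have $4\mid d$, so $L=kK\supset k_2$. If $L/k$ is unramified, then $\nu(c)=2-3h$ shows that $1/e_k\leq3h$. Take $x=x_0(1+w)$, with $x_0$ as in (A1) and $w\in k$ of valuation $2-1/e_k$. Then $\omega=2-1/e_k$ and $\theta=0$, and~\eqref{eq:crit} holds.

Now suppose that $L/k$ is ramified, with break $\tau$. Then $2$ ramifies in $K$, $h\leq1/4$ and $L=k(i)$. We claim that
\begin{equation}\label{eq:tau}
\tau\leq h\quad\text{and}\quad1/e_k\leq h.
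\end{equation}
Let $N=\bbQ_2^\ur K_{4f}(i)\subset L^\ur$ and $G=\Gal(N/\bbQ_2^\ur)$. Write $f=2^af_0$ with $f_0$ odd. The extension $K_{f_0}/K$ is unramified above $2$. The extension $K_{4f}/K_{f_0}$ is totally ramified above $2$, of degree $2^{a+2}$ or $2^{a+1}$ by~\cite[Theorem~7.24]{Cox}. So $G$ is a $2$-group of order at least $2^{a+2}=2/h$. The generator $\sigma$ of $\Gal(L^\ur/k^\ur)$ moves $i$. The ramification group $G_2$ fixes $i$, since $\bbQ_2(i)/\bbQ_2$ has its jump at $1$. Hence $N=N^\sigma(i)$ has jump $1$ over $N^\sigma$. The field $N^\sigma\subset k^\ur$ has absolute ramification index at least $1/h$, so $-1$ has level at least $2-h$ in it. The same is then true in $k^\ur$ and in $k$. This proves~\eqref{eq:tau}.

By (A1) or (A2), there is $x_0\in k$ with $\nu(x_0/r_2-1)\geq\kappa-\tau/2$. The integer $\tau e_k$ is odd, so we can choose $w\in k$ of odd order with $\nu(w)=2-\tau-2/e_k>0$. For $x=x_0(1+w)$, we have
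\[\nu(\xi/w-1)\geq\kappa-\tau/2-\nu(w)>\tau/2.\]
By~\eqref{eq:break}, $w$ has level $\tau/2$ in $L$. So $\omega=\nu(w)$ and $\theta=\tau/2$. Then $\omega+2\theta<2$, and
\[\kappa-\omega+2\theta=2-6h+2\tau+2/e_k\leq2-2h.\]
Thus~\eqref{eq:crit} holds.

\subsection{The last case}\label{sec:last}
We are left with $\kappa=1$ and $\ord_kD$ odd. Then $2$ ramifies in $K$ and $f=f'=1$. The two curves now play symmetric roles, so we may also assume that $\ord_kD'$ is odd. Write $e=e_k$ and $\ord=\ord_k$. Put $B=r_1r_2=m^2-D$, and define $B'$ likewise. Then $\ord B=\ord D$ and $\ord B'=\ord D'$. In the next lemma, square classes are taken in $k$.

\begin{lemma}\label{lem:parity}
If $D'\equiv D$ then $\ord(BB')\in4\bbZ$. If $D'\equiv B$ then $\ord(BB')\in2e+4\bbZ$.
\end{lemma}

\begin{proof}
First, $d$ is odd. Otherwise $\nu(d)=1$, and Lemma~\ref{lem:L} gives $i\in k(\sqrt d)=k(\sqrt D)$. As $\ord D$ is odd, this implies both that $e$ is odd and that $i\in k$, which is impossible. So $\pi=1+\sqrt d$ is a uniformiser of $R$, and $E[\pi]=\langle T_0\rangle$. The quotient $E_1=E/\langle T_0\rangle$ has equation $y^2=x(x^2+4mx+4D)$, so its invariants $(B,D)$ are $(4D,4B)$.

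Next, $B\equiv D$ implies that $e$ is even. Indeed, an element $\sigma\in\Gamma_k\setminus\Gamma_{kK}$ acts on $\Lambda\cong R$ as $x\mapsto\beta\bar x$. So it acts on $E[2]\cong R/2R$ as $\beta$, and on $E_1[2]\cong\pi R/2\pi R$ as $\beta\bar\pi/\pi$. Since $\bar\pi/\pi$ is the non-trivial element of $(R/2R)^\times$, exactly one of these actions is trivial. Thus $B\equiv D$ forces $K\subset k$, and then $e$ is even.

By Lemma~\ref{lem:L}(ii), $\Gamma_{kK}$ acts trivially on $\Hom(\bar E^D,\bar E')$. By Hilbert's Theorem 90 there is a $k$-isogeny $E^D\to E'$, which we may take not divisible by $2$. Its kernel is $\cO_K$-stable. So $E'$ is the image of $E^D$ or of $E_1^D$ under a $k$-isogeny of odd degree. Such an isogeny preserves the $2$-torsion. It is \'etale on good models, so it also preserves, modulo $12$, the order $6e+3\ord B$ of the discriminant $64B^2D$. Twisting by $D$ multiplies $B$ by $D^2$. Therefore either
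\[D'\equiv D\text{ and }\ord(BB')\in4\bbZ,\quad\text{or}\quad D'\equiv B\text{ and }\ord(BB')\in2e+4\bbZ.\]
If $B\not\equiv D$, this proves the lemma. If $B\equiv D$, then $e$ is even and the two conclusions agree.
\end{proof}

Some multiple of $b$ has order $2$. It is null, and corresponds to a non-zero $\Gamma_k$-homomorphism $\varphi:E[2]\to E'[2]$. The only rational points of order $2$ are $T_0$ and $T_0'$.

Suppose that $\varphi$ has rank one. Then the form is $T_0\otimes T_0'$. We have $\alpha_{T_0}(T_0)\equiv B$ on every twist. The classes $\alpha_{T_0'}(Q)\equiv(x-m')^2-D'$, for $x\in k$, represent all norms from $k(\sqrt{D'})$ modulo squares. Since the form is null and $B$ is not a square, we get $B\equiv D'$. By Lemma~\ref{lem:parity}, we can choose $u,u'\in k$, with orders of the same parity, such that $\ord(Du^2)=1$ and $\ord(D'u'^2)=2e-1$. We can arrange that $P_u$ and $Q_{u'}$ belong to the same $\delta$ and that $u'$ has any given leading coefficient. Their pairing is
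\[\Bigl(1-\frac{Du^2}{(1-mu)^2},\ 1-\frac{D'u'^2}{(1-m'u')^2}\Bigr).\]
By (H), this is non-trivial for a suitable choice.

Suppose that $\varphi$ is an isomorphism. Then $D\equiv D'$. After relabelling, the form is $T_1\otimes T_1'+T_2\otimes T_2'$, the trace of $T_1\otimes T_1'$ from $k_2$ to $k$. By Lemma~\ref{lem:parity}, we can choose $u,u'$ as before, but with $\ord(Bu^2)=1$ and $\ord(B'u'^2)=4e-1$. By~\eqref{eq:small}, the pairing of $P_u$ and $Q_{u'}$ is
\[\Cor_{k_2/k}(1-r_2u,\ 1-r_2'u').\]
The elements $r_2u$ and $r_2'u'$ have orders $1$ and $2e_{k_2}-1$ in $k_2$, which has the same residue field as $k$. So (H) again gives a non-trivial value.

In both cases the form is not null. This contradiction completes the proof of Theorem~\ref{thm:local}.\qed

\section{Constant evaluation maps}\label{sec:const}

Let $k$ be a number field again. It remains to deal with the classes in $\cZ$.

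\begin{proof}[Proof of Theorem~\ref{thm:orders}(b)]
It suffices to treat an element of $\cZ$ of $p$-power order, where $p$ splits in $K$, over all sufficiently large number fields. After enlarging $k$, it is the image of a class $\cA\in\Br(Y)$ of $p$-power order. Take $b$ as in Lemma~\ref{lem:eval} and normalise $\cA$ so that $\cA_0=0$. Say $p^Nb=0$. Enlarge $k$ again so that it contains $K$, both curves have good reduction everywhere, and their $2p^N$-torsion points are rational. All infinite places are now complex.

Let $v$ be a finite place and let $\delta\in k_v^\times$. We must show that $\langle P,Q\rangle_b=0$ on $E^\delta(k_v)\times E'^\delta(k_v)$. If $v$ lies above a prime $\lambda\mid p$ of $K$, put $U=U_\lambda$ and $U'=U'_\lambda$. These are the Tate modules of the formal groups. If $v\nmid p$, put $U=U'=0$. In both cases $b$ vanishes on $U\otimes U'$, and $\Lambda/U$ and $\Lambda'/U'$ are unramified.

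Suppose that $L=k_v(\sqrt\delta)$ is unramified over $k_v$. The trace $E^\delta(L)\to E^\delta(k_v)$ is surjective, so by the projection formula it suffices to treat the untwisted pairing over $L$. If $v\nmid p$, the Kummer classes are unramified and their cup product is zero. If $v\mid p$, the reduction is ordinary, and rational torsion points split the connected-\'etale sequence. So the $p^N$-torsion of each good model is $\mu_{p^N}\times\bbZ/p^N\bbZ$. A Kummer class then consists of the class of a unit and an unramified character. An unramified character has trivial cup product with both kinds of class, and $b$ vanishes on the product of the connected parts. So the pairing is zero.

Suppose that $k_v(\sqrt\delta)/k_v$ is ramified. The image of $\chi_P$ in $\rH^1(k_v,(\Lambda/U)^\delta)$ is torsion. For $v\mid p$ this was shown in Section~\ref{sec:split}, and for $v\nmid p$ it holds because the $p$-adic completion of $E^\delta(k_v)$ is finite. So this image is the coboundary of an invariant element of $(\Lambda/U)^\delta\otimes\bbQ_p/\bbZ_p$. Some element of inertia acts on this module as $-1$, so the invariants are killed by $2$. Hence, after subtracting a point of $E[2]$ from $P$, the class $\chi_P$ comes from $\rH^1(k_v,U^\delta)$. The same holds for $Q$. Subtracting points of order $2$ does not change the pairing, by Lemma~\ref{lem:div} if $p=2$ and trivially otherwise. Since $b$ vanishes on $U\otimes U'$, the pairing is zero.
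\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
The non-maximal orders of class number one have discriminants $-12$, $-16$, $-27$ and $-28$. So $g=1$, and Theorem~\ref{thm:orders}(a) gives the result, unless both orders are $\bbZ[\sqrt{-7}]$. In that case $g=2$, and it suffices to show that the image of $\Br(Y)$ in $\Br(\bar Y)$ has no element of order $2$.

If there were one, then by Lemma~\ref{lem:div} we could apply Lemma~\ref{lem:L} over $\bbQ_2$, which contains $K$. It would give an embedding of $K_8$ in an extension of $\bbQ_2$ of degree at most $2$. But $K_8/K$ has degree $4$ and is totally ramified at both primes above $2$.
\end{proof}

\end{document}
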